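\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\DeclareMathOperator{\spn}{span}
\setlist{nosep}

\title{The Smallest Planar Graph Containing All Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smallest planar graph containing every $n$-vertex outerplanar graph as a subgraph has $n^{(1+o(1))\log_\varphi\log\log n}$ vertices, where $\varphi=(1+\sqrt5)/2$ is the golden ratio. In particular, no planar graph of polynomial size has this property.

The best previous upper bound was $n^{O(\log n)}$, due to Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek (2024). To our knowledge, no superpolynomial lower bound was known.
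\end{abstract}

\section{Introduction}

A graph $U$ is \emph{$n$-universal} for a graph class $\mathcal G$ if each $n$-vertex member of $\mathcal G$ is isomorphic to a subgraph of $U$. We call $U$ the \emph{host}. An unrestricted host needs only $n$ vertices, so the classical problem is to minimize its number of edges. For example, $O(n\log n)$ edges suffice for trees~\cite{CG} and $n^{1+o(1)}$ edges suffice for planar graphs~\cite{EJM}.

If the host must itself be a tree or a planar graph, then even its number of vertices is in question. Gol'dberg and Livshits~\cite{GL} studied this problem for trees in 1968. By their work and that of Chung, Graham and Coppersmith~\cite{CGC}, the smallest tree that is $n$-universal for trees has $n^{\Theta(\log n)}$ vertices. In the infinite setting, Pach~\cite{Pach} answered a question of Ulam by showing that no countable planar graph contains all countable planar graphs.

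Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek~\cite{BILOSW} considered finite hosts along the chain
\[
 \text{trees}\subset\text{outerplanar graphs}\subset\text{planar graphs}.
\]
They showed that outerplanar hosts for outerplanar graphs, and planar hosts for planar graphs, have exponential size. They also showed that a host taken one step further along the chain can be much smaller: trees have outerplanar hosts of polynomial size, and outerplanar graphs have planar hosts of size $n^{O(\log n)}$. Planar hosts for outerplanar graphs are the one case in this chain for which these results do not decide whether polynomial size is possible. We settle this case.

\subsection{New Results}

Let $u(n)$ be the least number of vertices in a planar graph that is $n$-universal for outerplanar graphs. Let $\varphi:=(1+\sqrt5)/2$. Logarithms with no subscript are binary.

\begin{thm}\label{main}
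$u(n)=n^{(1+o(1))\log_\varphi\log\log n}$.
\end{thm}

The upper bound comes from an explicit construction and has a smaller error term.

\begin{thm}\label{upper}
$u(n)\le n^{\log_\varphi\log\log n+O(1)}$.
\end{thm}

Informally, the exponent arises as follows. A planar host can join two fixed edges by strips of triangles of many different lengths. However, if further parts of the outerplanar graph may hang from these strips, then a small host can only cover a range of lengths from about $L^{\epsilon}$ to $L$. The host must therefore distinguish about $\log\log n$ \emph{scales} of length. A tree of strips shaped like a Fibonacci tree forces it to pay for this distinction about $\log_\varphi n$ times, and no tree forces more.

\subsection{Relation to Recent Work}

Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} showed that graphs of treewidth $k$ have hosts of polynomial size and treewidth $3k-1$. In particular, outerplanar graphs have $K_7$-minor-free hosts of polynomial size. Theorem~\ref{main} shows that such hosts cannot be made planar.

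Like the construction in~\cite{BILOSW}, ours starts from a host for path-like outerplanar graphs. We apply it along heavy paths~\cite{ST}, and we distribute the smaller hosts using alphabetic codes~\cite{GM} and the ruler-sequence recursion behind universal trees for parity games~\cite{JL,CDFJLP}. The new ingredient is a planar strip of adjustable length. Our lower bound begins with a count of path-like outerplanar graphs, which are also behind the exponential lower bound for outerplanar hosts in~\cite{BILOSW}. Such a count only controls parts of a planar host that have no separating triangle, and most of our work concerns the tree formed by these parts.

\paragraph{Organization of the Paper}
\begin{itemize}
\item Section~\ref{blocks} collects definitions and standard tools.
\item Section~\ref{construction} constructs the host and proves Theorem~\ref{upper}.
\item Section~\ref{obstructions} shows how outerplanar graphs can force distances in a planar host.
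\item Section~\ref{final} combines these results to prove Theorem~\ref{main}.
\item Section~\ref{discussion} lists two remaining questions.
\end{itemize}

\section{Building Blocks}\label{blocks}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, $\mathbb N$ for $\{0,1,2,\dots\}$, and $[k]$ for $\{1,\dots,k\}$.

\subsection{Outerplanar Graphs and Binary Trees}

To \emph{glue} two disjoint graphs is to identify an edge of one with an edge of the other. Gluing preserves planarity. A \emph{maximal outerplanar graph} is a triangulated polygon, and the sides of the polygon are its \emph{outer edges}. Such a graph is $2$-connected, and gluing two of them along outer edges gives another one. The \emph{zigzag} $v_1,\dots,v_k$, for $k\ge3$, has an edge $v_iv_j$ whenever $1\le|i-j|\le2$. It is maximal outerplanar, with outer edges $v_1v_2$, $v_{k-1}v_k$, and all $v_iv_{i+2}$.

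A \emph{binary tree} $T$ is a finite, possibly empty, prefix-closed set of words over $\{\Lt,\Rt\}$. It defines a graph $G(T)$ with $|T|+2$ vertices. Start with an ordered \emph{root edge}, which is the \emph{base} of the empty word. For each $x\in T$ with base $(a_x,b_x)$, add a new vertex $c_x$ adjacent to $a_x$ and $b_x$. The base of $x\Lt$ is $(a_x,c_x)$ and the base of $x\Rt$ is $(c_x,b_x)$. Every outerplanar graph with $n\ge2$ vertices is a subgraph of some $G(T)$ with $|T|=n-2$. Exchanging $\Lt$ and $\Rt$ throughout $T$ gives the same graph with its root edge reversed.

\subsection{Alphabetic Codes}

A \emph{dyadic interval} has the form $[i2^{-e},(i+1)2^{-e}]$ with $i,e\in\mathbb N$. Gilbert and Moore~\cite{GM} showed that positive probabilities $p_1,\dots,p_k$ have an order-preserving prefix-free code with lengths at most $\log(1/p_i)+2$. Suppressing the nodes with one child in the code tree gives the following.

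\begin{lem}[\cite{GM}]\label{code}
Let $y_1,\dots,y_k>0$ have sum at most $w$. Then $[0,1]$ can be cut into dyadic intervals $I_1,\dots,I_k$, in this order, such that each $I_i$ has length at least $y_i/(4w)$.
\end{lem}

\subsection{Marked Trees}

In a tree, $[p,q]$ denotes the path from $p$ to $q$. The \emph{median} of nodes $p,q,r$, which need not be distinct, is the unique node common to $[p,q]$, $[q,r]$ and $[p,r]$. For a set $B$ of nodes, $\widehat B$ is the set of medians of triples from $B$.

\begin{lem}\label{marks}
Let $B$ be a set of nodes in a tree $\T$, and let $M\ge2$ and $s\ge1$ be integers.
\begin{enumerate}[label=\rm(\alph*)]
\item $|\widehat B|\le2|B|$.
\item There are at most $2|B|/M$ nodes $Q$ such that more than $M$ components of $\T-Q$ meet $B$.
\item One can delete at most $|B|/s$ nodes so that each remaining component has at most $s$ nodes of~$B$.
\end{enumerate}
\end{lem}

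\begin{proof}
The smallest subtree containing $B$ has at most $|B|$ leaves, so the sum of $\deg(Q)-2$ over its nodes $Q$ of degree at least $3$ is at most $|B|$. This gives (a) and (b). For (c), root $\T$. Repeatedly delete a deepest node with more than $s$ descendants in $B$, and set its subtree aside.
\end{proof}

\subsection{Separating Triangles}\label{pieces}

Let $U$ be a maximal planar graph with $N\ge4$ vertices. Cutting $U$ along all its separating triangles gives a tree-decomposition. We denote its tree by $\T$ and identify each node with the subgraph induced by its bag, called a \emph{piece}. A piece is a maximal planar graph with at least four vertices and no separating triangle. Hence the ends of each edge of a piece have exactly two common neighbours in that piece.

A \emph{flag} is a piece $Q$ together with an ordered triangle of $Q$. Since $\sum_Q(|Q|-3)=N-3$ and $Q$ has $2|Q|-4\le4(|Q|-3)$ triangles, there are at most $N$ pieces and at most $24N$ flags.

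For each edge $e=QQ'$ of $\T$, the set $F_e:=V(Q)\cap V(Q')$ is a triangle. The two components of $\T-e$ are the \emph{sides} of $e$. The \emph{shore} of a side is the set of vertices outside $F_e$ that belong to its pieces. The two shores partition $V(U)\setminus F_e$, and no edge joins them.

Let $H$ be a subgraph of $U$ with $|H|\ge4$. A subtree of $\T$ \emph{covers} $H$ if each vertex of $H$ belongs to one of its pieces. Any two such subtrees intersect, since otherwise $V(H)\subseteq F_e$ for an edge $e$ between them. By the Helly property, the intersection of all of them is a non-empty subtree, which we call $\spn(H)$. The following properties are immediate.
\begin{enumerate}[label=(S\arabic*)]
\item If $H\subseteq H'$, then $\spn(H)\subseteq\spn(H')$.
\item If $\spn(H)$ meets a side of $e$, then $H$ meets the shore of that side. (Otherwise the other side covers $H$.)
\item A $2$-connected subgraph that meets both shores of $e$ contains at least two vertices of $F_e$.
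\end{enumerate}

\section{The Construction}\label{construction}

We first solve a one-dimensional problem about placing a sequence along a directed graph. We then thicken this directed graph into a planar host.

\subsection{Rankings and Tracks}

A \emph{ranking} is a sequence over $\mathbb N\cup\{\infty\}$ that has a smaller entry between any two equal finite entries. Let $\pi_0$ be the empty sequence. Let $\pi_{\lambda+1}$ consist of two copies of $\pi_\lambda$, with all entries increased by $1$, separated by a $0$. The \emph{ruler sequence} $\pi_\lambda$ has $2^i$ entries equal to $i$, for each $i<\lambda$. By induction, the entries of a ranking that are less than $\lambda$ form a subsequence of $\pi_\lambda$. In particular, there are fewer than $2^\lambda$ of them.

A \emph{loop} consists of two internally disjoint directed paths from a source to a sink, not both of length $1$. To \emph{chain} directed graphs is to identify the sink of each with the source of the next. A \emph{track} is a chain of loops in which each arc has a \emph{level} in $\mathbb N$. A directed path with $m$ arcs \emph{carries} a sequence $d_1,\dots,d_m$ if its $i$th arc has level at most $d_i$, for each $i$. For a track $S$, let $\sigma_z(S)$ be the sum of $z^{\operatorname{level}(a)}$ over its arcs $a$.

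For $j\ge1$, let $\lambda_j:=2^j$ and $k_j:=2^{\lambda_j}$, so that $k_{j+1}=k_j^2$.

\begin{lem}\label{scale}
For each $j\ge1$ there is a track $S_j$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $S_j$ has at most $k_j^{10}$ arcs, all of level at most $\lambda_j$.
\item If a ranking has length between $2k_j^3$ and $2k_j^8$, and its first $k_j^3$ and last $k_j^3$ entries are at least $\lambda_j$, then some path from the source of $S_j$ to its sink carries it.
\item $\sigma_z(S_j)\le2^{22}$ whenever $0<z\le\min\{2^{-11},1/(4j)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda:=\lambda_j$ and $k:=k_j$. Let $D_j$ be a chain of loops indexed by $i=0,\dots,8\lambda$, where loop $i$ has paths of lengths $1$ and $1+2^i$. Then $D_j$ has at most $3k^8$ arcs, and it has a source-to-sink path of every length from $8\lambda+1$ to $8\lambda+2k^8$.

Let $S_1$ be $D_1$ with all levels $0$. It has the required properties. For $j\ge2$, chain $k$ copies of $D_j$ alternately with $k-1$ copies of $S_{j-1}$. The arcs in the copies of $D_j$ get level $\lambda$. If the $i$th entry of $\pi_\lambda$ is $\mu$, then in the $i$th copy of $S_{j-1}$ replace each level $d$ by $\min\{d+\mu,\lambda\}$. The result is $S_j$. It has at most $3k^9+k^6\le k^{10}$ arcs, which proves (a).

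\paragraph{Carrying a ranking:}
Take a ranking as in (b), and call its entries less than $\lambda$ \emph{urgent}. Group them into \emph{clusters}, putting two successive urgent entries in the same cluster when fewer than $k^3$ entries lie between them. Extend the interval spanned by each cluster by $k^{3/2}=k_{j-1}^3$ entries in both directions, and call the result a \emph{segment}. Its length is at least $2k_{j-1}^3$ and at most $(k-1)k^3+2k^{3/2}\le2k_{j-1}^8$. The \emph{gaps} before, between and after the segments contain no urgent entry, and each has length at least $k^3-2k^{3/2}$. (If no entry is urgent, then the whole ranking is one gap.)

If two clusters have the same minimum, then a smaller entry lies in a cluster between them. So the cluster minima form a ranking, and hence a subsequence of $\pi_\lambda$. Assign the segments to the corresponding copies of $S_{j-1}$. In a segment with minimum $\mu$, replace the non-urgent entries by $\infty$ and subtract $\mu$ from the others. The result is a ranking to which (b) applies for $S_{j-1}$. Thus the assigned copy carries the original segment from source to sink.

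Each gap must be carried through at least one and at most $k$ copies of $D_j$, and through at most $k-1$ unassigned copies of $S_{j-1}$. Since all levels are at most $\lambda$, any path of the right length will do. By (b), $S_{j-1}$ has a source-to-sink path of length $2k^{3/2}$. So there is a path through these copies of length at most
\[
 k(8\lambda+1)+2(k-1)k^{3/2}\le k^3-2k^{3/2},
\]
where we use $k\ge16$. Within one copy of $D_j$ we can lengthen this path by any amount less than $2k^8$. This proves (b).

\paragraph{The sum $\sigma_z$:}
The arcs of level $\lambda$ contribute at most $k^{10}z^\lambda\le1/k$. The other arcs contribute at most $\sum_{i\ge0}2^iz^i\sigma_z(S_{j-1})$. Hence $\sigma_z(S_j)\le\sigma_z(S_{j-1})/(1-2z)+1/k_j$. Since $\sigma_z(S_1)\le2^{20}$ and $\sum_j1/k_j<1$, we get $\sigma_z(S_j)\le(1-2z)^{-j}(2^{20}+1)\le2^{22}$.
\end{proof}

For $m\ge2$, let $h(m):=\max\{1,\lceil\log\log m\rceil\}$.

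\begin{lem}\label{track}
For each $m\ge2$ there is a track $R_m$ with at most $3m^{20}$ arcs in which every ranking of length at most $m$ is carried by a path starting at the source. Moreover, $\sigma_z(R_m)\le2^{22}(h(m)+1)$ whenever $0<z\le\min\{2^{-11},1/(4h(m))\}$.
\end{lem}

\begin{proof}
Let $h:=h(m)$, so $m\le k_h\le m^2$. Chain the tracks $S_1,S_1,S_2,\dots,S_h$. The two bounds follow from Lemma~\ref{scale}.

Extend the given ranking by infinitely many entries $\infty$. For each $j\in[h+1]$, divide its first $2k_j^4$ entries into $k_j$ windows of length $2k_j^3$. Some window has no entry less than $\lambda_j$. Let $q_j$ be the position of the last entry in the first half of that window, so $k_j^3\le q_j\le2k_j^4$.

The first copy of $S_1$ carries entries $1,\dots,q_1$ from source to sink, since $64\le q_1\le512$ and $S_1$ is $D_1$ with all levels $0$. For $j\in[h]$ we have $2k_j^3\le k_j^6-2k_j^4\le q_{j+1}-q_j\le2k_j^8$. By the choice of windows and Lemma~\ref{scale}(b), $S_j$ carries entries $q_j+1,\dots,q_{j+1}$ from source to sink. Finally, $q_{h+1}\ge m$.
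\end{proof}

\subsection{From Tracks to Planar Graphs}

Theorem~\ref{upper} follows from the next lemma with $m=n-2$.

\begin{lem}\label{host}
Let $n\ge2$ and define $\alpha$ by $\varphi^\alpha=2^{30}(h(n)+1)$. For each $m\in\{0,\dots,n\}$ there is a planar graph $U_m$ with at most $m^\alpha+2$ vertices and an ordered root edge such that, for each binary tree $T$ with $|T|\le m$, some embedding of $G(T)$ as a subgraph of $U_m$ maps root edge to root edge.
\end{lem}

\begin{proof}
We use induction on $m$. Let $U_0$ be an edge and $U_1$ a triangle, and suppose $m\ge2$.

\paragraph{The graph $U_m$:}
For each vertex $p$ of $R_m$ take an edge $a_pb_p$. For each arc $pq$ add the triangles $a_pb_pb_q$ and $b_qa_pa_q$, whose \emph{centres} are $a_p$ and $b_q$ respectively. Each loop of $R_m$ gives a triangulated annulus in which all these triangles are faces.

Let $\Delta:=\lceil\log m\rceil+2$. Fill each of these triangles with a \emph{fan}, as follows. Name its two non-central vertices $0$ and $1$, where $0$ is the one with subscript $p$. Add vertices $i2^{-\Delta}$ for $0<i<2^\Delta$, and join them to the centre. For $0\le e\le\Delta$, join the ends of each dyadic subinterval of $[0,1]$ of length $2^{-e}$ by an edge, called a \emph{chord of depth $e$}. The chord of depth $0$ is a side of the triangle. Dyadic intervals are nested or internally disjoint, so the fan can be drawn in the triangle without crossings.

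To each chord of depth $e$ in a fan belonging to an arc of level $d$, glue a copy of $U_{m(d,e)}$ along its root edge, where
\[
 m(d,e):=\bigl\lfloor m\varphi^{-d-1}\min\{1,2^{3-e}\}\bigr\rfloor<m.
\]
Call the resulting graph $K$, with root edge $(a_p,b_p)$ where $p$ is the source of $R_m$. It is obtained by gluing filled annuli and smaller hosts, so it is planar. Obtain $U_m$ by gluing two copies of $K$ along their root edges, in opposite directions.

\paragraph{The size of $U_m$:}
Let $z:=\varphi^{-\alpha}$, and note that $\alpha>44$. The fans contain at most $2\cdot3m^{20}\cdot2\cdot2^\Delta\le96m^{21}\le m^\alpha/2$ non-root vertices. Since $\sum_{e\ge0}2^e\min\{1,2^{3-e}\}^\alpha\le23$, the smaller hosts on one fan of level $d$ add at most $23z^{d+1}m^\alpha$ vertices. Each arc of $R_m$ gives four fans in $U_m$. So the smaller hosts add at most
\[
 92z\,\sigma_z(R_m)\,m^\alpha\le92\cdot2^{-8}m^\alpha<m^\alpha/2
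\]
vertices in total, as required.

\paragraph{The heavy path:}
We may assume that $|T|=m$. Follow a path from the root of $T$ to a leaf, always moving to a child with a largest subtree. By using the appropriate copy of $K$, we may assume that the first move is $\Lt$. Give each node of the path the letter of the move that leaves it, and give the leaf the letter $\Rt$. The \emph{side tree} of a node on the path is its subtree in the direction of the other letter, and may be empty. The \emph{weight} of the node is one more than the size of its side tree. The weights sum to $m$.

Divide the path into \emph{steps}, each consisting of a maximal run of nodes with letter $\Lt$ followed by a maximal run with letter $\Rt$. Let $s_i$ be the total weight of the first $i$ steps, and let $J_i:=(s_{i-1},s_i]$. By the choice of the path, each side tree in step $i$ has size at most $(m-s_{i-1})/2$.

\paragraph{Ranking the steps:}
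The interval $[0,m]$ has \emph{depth} $0$. Recursively, cut each interval of depth $d$ at a \emph{split point of depth $d$} into two intervals of depth $d+1$. The left one gets a fraction $\varphi^{-2}$ of the length and the right one gets a fraction $\varphi^{-1}$. The rightmost interval of depth $d$ has length $m\varphi^{-d}$, and all the others have length at most $m\varphi^{-d-1}$.

The split points are dense in $[0,m]$. Let $d_i$ be the least depth of a split point in $J_i$. Between two split points of equal depth lies one of smaller depth, so $d_1,d_2,\dots$ is a ranking. Also, $[s_{i-1},s_i]$ is contained in an interval $I$ of depth $d_i$. Consequently,
\begin{equation}\label{step}
 \text{step $i$ has weight at most $m\varphi^{-d_i}$, and each of its side trees has size at most $m\varphi^{-d_i-1}$.}
\end{equation}
Indeed, this is immediate unless $I$ is the rightmost interval of its depth. In that case $m-s_{i-1}\le m\varphi^{-d_i}$, so each side tree has size at most $m\varphi^{-d_i}/2$.

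\paragraph{The embedding:}
By Lemma~\ref{track}, some path from the source of $R_m$ carries $d_1,d_2,\dots$. Let $pq$ be its $i$th arc, and let $d\le d_i$ be the level of this arc. Suppose that the base of the first node of step $i$ is mapped to $(a_p,b_p)$.

In $G(T)$, the triangles of the $\Lt$-run of this step share the first vertex of that base. Their edges opposite this vertex form a path starting at the second vertex, and these edges are the bases of the side trees. Apply Lemma~\ref{code} to the weights in the run, with $w=m\varphi^{-d}$. Map the path to the corresponding chords of the fan with centre $a_p$, so that it runs from $b_p$ to $b_q$. A node of weight $y$ receives a dyadic interval of length $2^{-e}$, where
\[
 1\le y\le4m\varphi^{-d}2^{-e}\le2^{3-e}m\varphi^{-d-1}.
\]
Thus $e\le\Delta$, so the chord exists. By this inequality and \eqref{step}, the side tree has size at most $m(d,e)$. Its graph therefore embeds in the smaller host on that chord, for either direction of the root edge.

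In the same way, embed the $\Rt$-run in the fan with centre $b_q$, from $a_p$ to $a_q$. The base of the first node of the next step is then mapped to $(a_q,b_q)$. No vertex of $R_m$ is visited twice and no chord is used twice, so the embedding is injective.
\end{proof}

\section{Forcing Distances in a Planar Host}\label{obstructions}

Throughout this section, $U$ is a maximal planar graph with $N\ge4$ vertices, $\T$ is its tree of pieces, and $t:=\lceil\log(49N)\rceil$.

For a graph $H$ with $|H|\ge4$, a set of pieces \emph{hits} $H$ if it meets the span of every copy of $H$ in $U$. Let $\tau(H)$ be the least size of such a set. Then $\tau(H)\le N$, and $\tau(H)\ge1$ if $U$ contains $H$. In Section~\ref{final} we repeatedly enlarge $H$ by a constant factor while dividing $\tau(H)$ by a power of $\log\log n$. Here we prepare the tools.

\subsection{Keeping a Zigzag out of a Piece}

For a word $w$, let $T_w$ be the binary tree consisting of all its prefixes.

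\begin{lem}\label{word}
There is a word $w$ of length at most $80t$ such that no piece contains $G(T_w)$.
\end{lem}

\begin{proof}
Consider the $1600^t$ words $w=\Lt^{k_1}\Rt^{k_2}\cdots\Lt^{k_{2t-1}}\Rt^{k_{2t}}$ with $k_1,\dots,k_{2t}\in[40]$. Fix an orientation of $U$ with outdegrees at most $5$.

Suppose that a piece $Q$ contains $G(T_w)$. Each $x\in T_w$ gives a flag $(Q;a_x,b_x,c_x)$. Each edge of $Q$ lies in exactly two triangles of $Q$. Hence, given the letter between a node and its child, the flag of either one determines the flag of the other.

Let $x_i$ be the prefix consisting of the first $i$ runs. There are vertices $z_0,\dots,z_{2t+1}$ such that the base of $x_i$ has ends $z_i$ and $z_{i+1}$. During run $i$, the end $z_i$ stays fixed while the other end moves through distinct vertices from $z_{i-1}$ to $z_{i+1}$. So $k_i$ is determined by $z_{i+1}$ and the flag of $x_{i-1}$. It is also determined by $z_{i-1}$ and the flag of $x_i$.

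Of the $2t-1$ edges of the path $z_1\cdots z_{2t}$, at least $t$ point forwards or at least $t$ point backwards. In the first case, choose $t$ indices $i$ with $z_i\to z_{i+1}$. Record these indices and the flag of $x_0$. For each chosen $i$ record which out-neighbour of $z_i$ is $z_{i+1}$, and for each other $i$ record $k_i$. This record determines $w$. The second case is symmetric, starting from the flag of $x_{2t}$. The number of these words $w$ for which some piece contains $G(T_w)$ is therefore at most
\[
 2\cdot24N\cdot2^{2t}\cdot5^t\cdot40^t=48N\cdot800^t<1600^t.\qedhere
\]
\end{proof}

A \emph{block} is a graph obtained from a zigzag $v_1,\dots,v_k$ with $k\ge4$, called its \emph{spine}, by gluing one maximal outerplanar graph, along an outer edge, to each of some of the edges $v_iv_{i+2}$.

\begin{lem}\label{block}
Let $H$ be a maximal outerplanar graph with $|H|\ge4$, and let $M\ge2$ be an integer. There are a block $Y$ and a set $X$ of at most $2\tau(H)/M$ pieces such that
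\begin{enumerate}[label=\rm(\alph*)]
\item the spine of $Y$ has at most $2003t^2M$ vertices, and $Y$ has at most $162t^2|H|$ other vertices; and
\item if the spine of a copy of $Y$ in $U$ lies in a piece $Q$, then $Q\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a set of $\tau(H)$ pieces that hits $H$. Let $X$ consist of the pieces $Q$ for which more than $M$ components of $\T-Q$ meet $B$. Lemma~\ref{marks}(b) gives the bound on $|X|$.

\paragraph{Probes:}
Start with $G(T_w)$, where $w$ comes from Lemma~\ref{word}. For each $x\in T_w$, at least one of $a_xc_x$ and $b_xc_x$ is an outer edge. Add a vertex $c'_x$ adjacent to the ends of such an edge, and glue a copy $H_x$ of $H$ to $c_xc'_x$ along an outer edge. We call the result a \emph{probe}. It is maximal outerplanar, its root edge is an outer edge, and it has at most $81t|H|$ non-root vertices.

Suppose that a copy of the probe has its root edge in a piece $Q\notin X$. By Lemma~\ref{word}, there is a shortest $x\in T_w$ with $c_x\notin V(Q)$. Then $c_x$ lies in the shore of a component $\mathcal A$ of $\T-Q$. Let $e$ be the edge from $Q$ to $\mathcal A$. The vertices $a_x$ and $b_x$ are in $Q$ and adjacent to $c_x$, so they are in $F_e$. The graph $H_x$ contains $c_x$ and avoids $a_x$ and $b_x$. By (S3) and (S2), $\spn(H_x)\subseteq\mathcal A$. Hence $\mathcal A$ meets $B$, and there are at most $M$ possibilities for $e$.

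Call a flag $(Q;a,v,b)$ \emph{usable} if $U-v$ contains a probe with root edge $(a,b)$. Given $Q\notin X$, such a flag is determined by the node $x$ above, the base of $x$, and the third vertex of the triangle preceding $x$. (This is the triangle of the parent of $x$, or $avb$ if $x$ is the root.) Indeed, these data allow us to retrace the flags back to $avb$. So $Q$ has at most $81t\cdot6M\cdot2\le M':=1000tM$ usable flags.

\paragraph{The block:}
For $g\in[2M']^t$, let $i_0:=1$ and $i_j:=i_{j-1}+g_j$ for $j\in[t]$. Let $Y_g$ be the block with spine $v_1,\dots,v_{i_t+2}$ and a probe rooted at $(v_{i_j},v_{i_j+2})$ for each $j\in\{0,\dots,t\}$. Every $Y_g$ satisfies~(a).

Suppose that a copy of $Y_g$ has its spine in a piece $Q\notin X$. Then the flag $(Q;v_i,v_{i+1},v_{i+2})$ is usable for each $i\in\{i_0,\dots,i_t\}$. Within $Q$, three consecutive vertices of a zigzag determine the next, and the vertices of the spine are distinct. So these $t+1$ flags determine $g$. Thus at most $24N(M')^t<(2M')^t$ choices of $g$ violate (b), and we take $Y:=Y_g$ for any other choice.
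\end{proof}

\subsection{Trees of Zigzags}

For nodes $p,q$ of $\T$, let $\delta(p,q)$ be the least size of a set of vertices of $U$ that contains at least two vertices of $F_e$ for each edge $e$ of $[p,q]$. The function $\delta$ satisfies the triangle inequality, and it does not increase when a path is replaced by a subpath.

Let $P$ be a tree whose nodes are leaves or \emph{inner nodes} of degree $3$, and let $H$ be a maximal outerplanar graph with $|H|\ge4$. An \emph{$H$-expansion} of $P$ is built as follows. Take a triangle for each inner node and a copy of $H$ for each leaf. For each edge $xy$ take a zigzag $v_1,\dots,v_k$, where $k\ge8$ may depend on the edge. Glue $v_1v_2$ to an outer edge of the graph for $x$, and $v_{k-1}v_k$ to an outer edge of the graph for $y$, using each side of each triangle once.

\begin{lem}\label{expansion}
Let $E\subseteq U$ be an $H$-expansion of $P$, and let $B$ hit $H$. Then each inner node $x$ of $P$ can be assigned a node $p_x\in\widehat B\cap\spn(E)$ so that the following hold for each edge $xy$ between inner nodes, with zigzag $v_1,\dots,v_k$.
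\begin{enumerate}[label=\rm(\alph*)]
\item If $y'\ne y$ is an inner neighbour of $x$, then $[p_x,p_y]$ and $[p_x,p_{y'}]$ share no edge.
\item $\delta(p_x,p_y)\le k+10$.
\item Suppose that $v_3,\dots,v_{k-2}$ contains $g$ disjoint intervals, each with at least four vertices, none of which lies in a single piece of $\spn(E)$. Then $\delta(p_x,p_y)\ge g$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider any edge $xy$ of $P$, with its zigzag $v_1,\dots,v_k$ numbered from $x$. For $2\le i\le k-1$, let $E_{\le i}$ be the subgraph of $E$ formed by $v_1,\dots,v_i$ and everything built for the component of $P-xy$ containing $x$. Define $E_{\ge i}$ symmetrically. These graphs are maximal outerplanar, and so are $2$-connected.

\paragraph{The nodes $p_x$:}
For each leaf of $P$ choose a \emph{mark}, which is a node of $B$ in the span of its copy of $H$. For an inner node $x$, choose a leaf in each component of $P-x$, and let $p_x$ be the median of their marks $b_1,b_2,b_3$. By (S1), $p_x\in\widehat B\cap\spn(E)$.

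The node $p_x$ does not depend on the chosen leaves. Suppose that replacing the first leaf by one with mark $b'_1$ changes the median. Then $[b_1,b'_1]$ and $[b_2,b_3]$ share an edge $e$. For the edge of $P$ from $x$ towards the first leaf, the graphs $E_{\le2}$ and $E_{\ge3}$ are disjoint. By (S2), each meets both shores of $e$. By (S3), each has two vertices in $F_e$, which contradicts $|F_e|=3$.

Now fix an edge $xy$ between inner nodes, and let $\Pi:=[p_x,p_y]$. Let $b_1,b_2$ be marks of leaves in the two other directions from $x$, and let $b_3,b_4$ be marks of leaves in the two other directions from $y$. For an edge $e$ of $\Pi$, the side containing $p_x$ contains two members of each of the triples $b_1,b_2,b_3$ and $b_1,b_2,b_4$. The side containing $p_y$ contains two members of each of $b_1,b_3,b_4$ and $b_2,b_3,b_4$. So each side contains exactly two of the four marks, and
\begin{equation}\label{quartet}
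 \text{each edge of $\Pi$ separates $p_x,b_1,b_2$ from $p_y,b_3,b_4$.}
\end{equation}
Thus $\Pi$ is contained in the path from $p_x$ to the mark of any leaf in the direction of $y$. The same holds for $y'$. Since $p_x$ lies on the path between two such marks, this proves (a).

\paragraph{The upper bound on $\delta$:}
Let $S$ consist of $v_1,\dots,v_k$ and the first four vertices of each of the four other zigzags at $x$ and $y$, numbered away from $xy$. Then $|S|\le k+10$ and $E[S]$ is $2$-connected. Let $W_1,\dots,W_4$ be the graphs $E_{\ge3}$ of these four zigzags, indexed so that $b_i\in\spn(W_i)$. They are pairwise disjoint, and each has two vertices in $S$.

Suppose that $|S\cap F_e|\le1$ for some edge $e$ of $\Pi$. By (S3), $S$ avoids one of the shores, say the one on the side of $p_x$. By \eqref{quartet} and (S2), $W_1$ and $W_2$ both meet this shore. Each also has a vertex in $S\setminus F_e$, which lies in the other shore. By (S3), each has two vertices in $F_e$. This contradiction proves (b).

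\paragraph{The lower bound on $\delta$:}
Let $e$ be an edge of $\T$ that is not in $\Pi$. Call the side of $e$ containing $\Pi$, and its shore, \emph{near}. We claim that no $v_i$ with $3\le i\le k-2$ lies in the other shore. Since $p_x\in[b_1,b_2]$, one of $b_1,b_2$ is on the near side, so $E_{\le i}$ meets the near shore. Similarly, so does $E_{\ge i}$. These two graphs share only $v_i$. If $v_i$ were in the other shore, then (S3) would give four distinct vertices in $F_e$. This proves the claim.

Suppose that a set $S'$ witnesses $\delta(p_x,p_y)<g$. One of the $g$ intervals, say $Z$, avoids $S'$. It forms a zigzag, so by (S3) it meets at most one shore of each edge of $\Pi$. By the claim, it meets only the near shore of each other edge. As $|Z|\ge4$, it meets exactly one shore of every edge of $\T$. Orient each edge towards the side of that shore, and let $Q$ be a sink. The edges outside $\Pi$ point towards $\Pi$, so $Q\in\Pi\subseteq\spn(E)$. Every vertex outside $Q$ lies in the shore of some component of $\T-Q$, and $Z$ avoids these shores. Hence $Z\subseteq V(Q)$. This contradiction proves (c).
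\end{proof}

\subsection{Fibonacci Trees}

The \emph{Fibonacci trees} $\Phi_0$ and $\Phi_1$ are single nodes. For $i\ge2$, $\Phi_i$ has a root with subtrees $\Phi_{i-1}$ and $\Phi_{i-2}$. An edge leading down to a subtree $\Phi_i$ has \emph{rank} $i$. The tree $\Phi_r$ has at most $\varphi^r$ leaves and height at most $r$, and its edges have ranks less than $r$.

The next lemma gives each marked node of $\T$ a short list of scales. For any placement of $\Phi_r$ whose scales increase with rank, one of these lists contains all but the smallest scale used.

\begin{lem}\label{fibonacci}
Let $r\ge2$, and let $\rho_0,\dots,\rho_h>0$ satisfy $\rho_j\ge4r\rho_{j-1}$ for $j\in[h]$. Let $\mathcal C$ be a rooted subtree of $\T$, and let $W$ be a set of at most $s$ nodes of $\mathcal C$. Then there are sets $\Lambda(v)\subseteq[h]$, for $v\in W$, with $|\Lambda(v)|\le2\log s$ and the following property. Suppose that $1\le j_0<\dots<j_{r-1}\le h$, and that a map $x\mapsto p_x$ from $\Phi_r$ to $W$ satisfies:
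\begin{enumerate}[label=\rm(\roman*)]
\item the two children of each non-leaf node $x$ are mapped into the subtrees of $\mathcal C$ rooted at two different children of $p_x$; and
\item $3\rho_{j_i-1}\le\delta(p_x,p_y)\le\rho_{j_i}/2$ for each edge $xy$ of rank $i$.
\end{enumerate}
Then $\{j_1,\dots,j_{r-1}\}\subseteq\Lambda(p_x)$ for some node $x$ of $\Phi_r$.
\end{lem}

\begin{proof}
The \emph{weight} of a node of $\mathcal C$ is the number of nodes of $W$ in its subtree. A proper ancestor $p$ of $v\in W$ is \emph{light for $v$} if the child of $p$ towards $v$ has at most half the weight of $p$. Let $n_j(v)$ be the number of $v'\in W$ with $\delta(v,v')\le\rho_j$. Put $j\in[h]$ in $\Lambda(v)$ if
\begin{enumerate}[label=(L\arabic*)]
\item $\rho_{j-1}<\delta(p,v)\le\rho_j$ for some ancestor $p$ that is light for $v$; or
\item $n_j(v)\ge2n_{j-1}(v)$.
\end{enumerate}
Each rule contributes at most $\log s$ elements.

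Now take a map as in the statement. Suppose that the path from $x$ to $y$ in $\Phi_r$ has one edge of rank $i$, and that its other edges have smaller rank. By (i), $[p_x,p_y]$ is the concatenation of the paths corresponding to these edges, of which there are at most $2r$. So (ii) gives
\begin{equation}\label{range}
 3\rho_{j_i-1}\le\delta(p_x,p_y)\le\rho_{j_i}/2+r\rho_{j_i-1}\le\rho_{j_i}-\rho_{j_i-1}.
\end{equation}

We show by induction on $i$ that the image of each subtree $\Phi_i$ has a node whose list contains $j_1,\dots,j_{i-1}$. This is trivial for $i\le1$. For $i\ge2$, let $x$ be the root of the subtree, and let $v$ and $v'$ be the nodes given by induction for its subtrees $\Phi_{i-1}$ and $\Phi_{i-2}$. By (i), $p_x$ is light for at least one of $v$ and $v'$.

If $p_x$ is light for $v$, then $j_{i-1}\in\Lambda(v)$ by \eqref{range} and (L1), and we are done. Otherwise $p_x$ is light for $v'$, so $j_{i-2}\in\Lambda(v')$ for the same reason. Now both $\Lambda(v)$ and $\Lambda(v')$ contain $j_1,\dots,j_{i-2}$. Let $j:=j_{i-1}$. By \eqref{range}, the $\delta$-balls of radius $\rho_{j-1}$ around $v$ and $v'$ are disjoint, and both lie within distance $\rho_j$ of each of $v$ and $v'$. Hence (L2) puts $j$ in the list of whichever of $v,v'$ has the smaller value of $n_{j-1}$.
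\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

By Theorem~\ref{upper}, only the lower bound remains. Fix an integer $r\ge3$, and let $n$ be sufficiently large in terms of $r$. Let $U$ be a planar graph with $N=u(n)$ vertices that is $n$-universal for outerplanar graphs. After adding edges, we may assume that $U$ is maximal planar. We use the notation of Section~\ref{obstructions}. Define
\[
 \ell:=\lceil\log^5n\rceil,\qquad
 h:=\left\lfloor\frac{\log\log n}{\log\log\log n}\right\rfloor,\qquad
 A:=5\varphi^r,\qquad
 \beta:=\frac{(r-2)\log h}{\log A},
\]
\[
 \kappa:=3\lceil\beta\rceil+4,\qquad
 \rho_j:=\ell^{\kappa^j}\quad(0\le j\le h),\qquad
 m_0:=\rho_h^2.
\]
Theorem~\ref{upper} gives $t=O(\log^2n)$, so $2003t^2\le\ell$. Also $\log\log\rho_h=h\log\kappa+\log\log\ell=o(\log\log n)$, so $m_0=n^{o(1)}$. For real $m>0$, let $\Psi(m):=N(Am_0/m)^\beta$. Note that $\Psi(Am)=\Psi(m)/h^{r-2}$.

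\begin{lem}\label{decay}
For each real $m\ge4$ there is a maximal outerplanar graph $H$ with $4\le|H|\le m$ and $\tau(H)\le\Psi(m)$.
\end{lem}

\begin{proof}
This is trivial for $m\le Am_0$, since then $\Psi(m)\ge N$. So it suffices to let $m\ge m_0$, assume the lemma on $[4,m]$, and prove it for $Am$. Choose $H$ as in the statement for $m$, and let $B$ be a set of at most $\Psi(m)$ pieces that hits $H$.

\paragraph{Connectors:}
Let $j\in[h]$ and $\rho:=\rho_{j-1}\ge\ell$. By assumption, there is a maximal outerplanar graph $H_j$ with $4\le|H_j|\le m/\rho^3$ and $\tau(H_j)\le\rho^{3\beta}\Psi(m)$. Apply Lemma~\ref{block} to $H_j$ with $M:=\rho^{\kappa-3}\ge\rho^{3\beta+1}$. This gives a block $Y_j$ and a set $X_j$ of at most $2\Psi(m)/\ell$ pieces. The spine of $Y_j$ has at most $\rho^{\kappa-2}$ vertices, and $Y_j$ has at most $m/\rho^2$ other vertices.

A \emph{$j$-connector} is the following block. Its spine consists of two vertices, then $3\rho$ disjoint intervals each as long as the spine of $Y_j$, and then two more vertices. Graphs are glued to each interval so as to make it the spine of a copy of $Y_j$. The spine of the connector has at most $3\rho^{\kappa-1}+4\le\rho_j/2-10$ vertices, and there are at most $3m/\ell$ other vertices.

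\paragraph{Choosing the scales:}
Let $s:=h^r$. By Lemma~\ref{marks}, $|\widehat B|\le2\Psi(m)$, and there is a set $X_0$ of at most $2\Psi(m)/s$ pieces such that each component $\mathcal C$ of $\T-X_0$ has at most $s$ nodes of $\widehat B$. Root each $\mathcal C$ arbitrarily and apply Lemma~\ref{fibonacci} with $W:=\widehat B\cap V(\mathcal C)$. This defines $\Lambda(v)$ for each $v\in\widehat B\setminus X_0$.

For a uniformly random $r$-element subset $J$ of $[h]$, and each such $v$, the probability that $|\Lambda(v)\cap J|\ge r-1$ is at most $r(2\log s/h)^{r-1}$. We may therefore fix $J=\{j_0<\dots<j_{r-1}\}$ so that
\[
 X^*:=\{v\in\widehat B\setminus X_0:|\Lambda(v)\cap J|\ge r-1\}
\]
has size at most $2r(2r\log h/h)^{r-1}\Psi(m)$. Let $X:=X^*\cup X_0\cup X_1\cup\dots\cup X_h$. Then
\[
 |X|\le\left(2r\Bigl(\frac{2r\log h}{h}\Bigr)^{r-1}+\frac2{h^r}+\frac{2h}{\ell}\right)\Psi(m)
 \le\frac{\Psi(m)}{h^{r-2}}=\Psi(Am).
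\]

\paragraph{The graph $H'$:}
Let $P^\circ$ consist of two copies of $\Phi_r$ and an edge joining their roots. Give this edge rank $0$. Obtain $P$ by attaching two new leaves to each leaf of $P^\circ$. Then $P$ has at most $4\varphi^r$ leaves, and its inner nodes are the nodes of $P^\circ$.

Take an $H$-expansion $E$ of $P$ in which each edge of $P^\circ$ of rank $i$ is represented by the spine of a $j_i$-connector, and each other edge by a zigzag with eight vertices. Obtain $H'$ from $E$ by adding the remaining parts of the connectors. Then $H'$ is maximal outerplanar, and
\[
 |H'|\le4\varphi^rm+O_r(\rho_h+m/\ell)\le Am.
\]

\paragraph{The set $X$ hits $H'$:}
Suppose that $U$ contains a copy of $H'$ whose span avoids $X$, and identify $H'$ with this copy. By (S1), $\spn(E)$ also avoids $X$, so it lies in one component $\mathcal C$ of $\T-X_0$. Lemma~\ref{expansion} gives nodes $p_x\in\widehat B\cap\spn(E)$ for $x\in V(P^\circ)$.

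Since $\spn(E)$ avoids each $X_j$, none of its pieces contains the spine of a copy of $Y_j$. So Lemma~\ref{expansion}(b) and (c) give
\[
 3\rho_{j_i-1}\le\delta(p_x,p_y)\le\rho_{j_i}/2
\]
for each edge $xy$ of $P^\circ$ of rank $i$. In particular, $p_x\ne p_y$. A walk in a tree that never immediately retraces an edge is a path. Hence, by Lemma~\ref{expansion}(a), the paths $[p_x,p_y]$ form a subdivision of $P^\circ$ in $\mathcal C$.

Let $o$ be the node of this subdivision that is closest to the root of $\mathcal C$. At least one of the two subdivided copies of $\Phi_r$ avoids $o$. Every path from $o$ into that copy descends in $\mathcal C$ and enters through the root of the copy. So the copy satisfies conditions (i) and (ii) of Lemma~\ref{fibonacci}. That lemma gives a node $p_x\in X^*$, which contradicts the fact that $\spn(E)$ avoids $X$. Therefore $\tau(H')\le|X|\le\Psi(Am)$.
\end{proof}

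\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{decay} with $m=n$. The resulting graph $H$ is contained in $U$, so $1\le\tau(H)\le N(Am_0/n)^\beta$. Since $Am_0=n^{o(1)}$ and $\log h=(1-o(1))\log\log\log n$, we obtain
\[
 \frac{\log u(n)}{\log n}\ge(1-o(1))\beta=(1-o(1))\,\frac{r-2}{r+\log_\varphi5}\,\log_\varphi\log\log n.
\]
This holds for each fixed $r\ge3$, and the fraction involving $r$ tends to $1$ as $r\to\infty$.
\end{proof}

\section{Discussion}\label{discussion}

Theorem~\ref{main} determines $\log u(n)$ asymptotically, but the two bounds have different error terms. We do not know whether Theorem~\ref{upper} is tight up to a factor polynomial in $n$. Our lower bound loses more than this, because it takes $r$ fixed and distinguishes only $\log\log n/\log\log\log n$ scales.

The lower bound also applies to planar graphs that contain every $n$-vertex outerplanar graph as an \emph{induced} subgraph. Our construction does not give induced copies, and we leave the size of the smallest such planar graph open.

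\end{document}
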